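\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On exact cutting rules at finite density and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cutting rules of Ghisoiu et al.\ express a Feynman graph at zero temperature and finite density through phase space integrals of connected vacuum amplitudes. We show that at four loops no fixed choice of boundary values for these amplitudes makes the rules correct, and that they become exact when each amplitude is replaced by the contribution of the same graph to the logarithm of the $S$-matrix. The new rules hold at every loop order and temperature, for arbitrary masses and integer propagator powers, and for both Euclidean and real external energies. We prove that each regulated cut exists separately as a meromorphic function of the dimension, and that the zero-temperature cuts generate the Sommerfeld expansion to all orders.
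\end{abstract}

\section{Introduction}\label{sec:intro}

Perturbative QCD constrains the equation of state of neutron star matter from the high-density side, and the pressure of cold quark matter has recently been completed at four loops \cite{ADK,fourloop}. One of the standard tools of this field is the set of cutting rules of Ghisoiu et al.\ \cite{source}, first used at three loops in ref.~\cite{KRV}. They write a Euclidean graph at temperature $T=0$ as a sum of integrals of on-shell vacuum amplitudes over the Fermi sea, and keep only those cuts that leave the graph connected.

The derivation in ref.~\cite{source} gives an identity between integrands at generic values of the line energies. Its individual terms have poles inside the integration region, and for vacuum graphs it is argued there that the regulator of these poles may be chosen freely. The same poles appear at $T>0$, where Blaizot and Reinosa \cite{BR} isolated vacuum subgraphs with the method of Gaudin \cite{Gaudin}. For the regulator they used, some of these subgraphs turned out not to be analytic continuations of Euclidean amplitudes. Raised propagators pose a further problem, as they produce Fermi surface terms in the limit $T\to0$ \cite{GOS,OSV}.

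The four-loop calculations deal with the poles in two ways. Loop-tree duality \cite{dLTD,hLTD,fourloop} keeps all terms under one integral, which is evaluated numerically. The improved cutting rules of Abreu, Delto and Kurkela \cite{ADK} use Feynman prescriptions and sum over all sets of quark lines, including those that disconnect the graph. They are formulated for vacuum graphs at $T=0$. Their direct extension to $T>0$ is the ``naive real-time formalism'' \cite{BS,ABS}, whose range of validity was left open in ref.~\cite{source}.

In this paper, we derive cutting rules that involve connected cuts only and are exact, after integration, for $n$-point functions at any temperature and loop order. The vacuum amplitude that enters them is that of $\log S$. We prove that each cut exists on its own, also for equal or vanishing masses and raised propagators, and we control the limit $T\to0$ to all orders in $T$. We also determine where the simpler rules stop working. For vacuum graphs of stable particles, both the rules of ref.~\cite{source} and the naive real-time formalism at $T>0$ are exact through three loops and fail at four.

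The logarithm has a long history in this context. It appears in the formula of Dashen, Ma and Bernstein for the virial coefficients \cite{DMB}, whose forward singularities have been treated for particular orders and families of graphs \cite{Schubring,BEG}. Averaged prescriptions for vanishing energy denominators go back to the statistical quasiparticles of Balian and De Dominicis \cite{BD}, and Kaiser found the correct weights for nonrelativistic ladder graphs \cite{Kaiser}. Vacuum matrix elements of $\log S$ are now known as Magnus amplitudes \cite{DPV,Magnus,Diagrammar}. Retarded correlators have been expanded in forward amplitudes in refs.~\cite{JE,CH}. What we add is an identity for each integrated graph with any number of legs, a proof that its terms exist, and a proof that the analytically continued amplitudes cannot replace the logarithm.

We state the rules and work out a four-loop example in section~\ref{sec:rules}, and prove them in section~\ref{sec:proof}. Section~\ref{sec:reg} examines other regularizations of the poles, and section~\ref{sec:disc} discusses applications and limitations. Three technical points are treated in the appendices.

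\section{Cutting rules}\label{sec:rules}

\subsection{Notation and statement of the rules}

Let $G$ be a one-particle-irreducible (1PI) graph with $L$ loops, $V$ vertices and $M$ oriented lines. Line $e$ carries the momentum $(q_e,\bk_e)$, where $q_e=\omega_e+i\mu_e$ and $\omega_e$ is a Matsubara frequency. Its energy is $E_e=(k_e^2+m_e^2)^{1/2}$, with any $m_e\geq0$. Bosons have $\eta_e=1$ and $\mu_e=0$, while fermions have $\eta_e=-1$ and any real $\mu_e$. We write $n_e(x)=1/(e^{\beta x}-\eta_e)$ with $\beta=1/T$.

The momentum $(p_v,\mathbf p_v)$ leaves the graph at vertex $v$, and all momenta, including their imaginary parts, are conserved. A vertex is external if this momentum is nonzero. We assume that the $\mathbf p_v$ of the external vertices, if there are any, obey no linear relation other than momentum conservation.

As shown in appendix~\ref{app:lines}, every integral with integer propagator powers and a polynomial numerator reduces to a finite sum of integrals
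\begin{equation}\label{F}
F=\int\prod_{i=1}^L\frac{d^d\ell_i}{(2\pi)^d}\;\chi\,\mathcal P\;T^L\sum_{\{\omega\}}\prod_e\frac{q_e^{s_e}}{(q_e^2+E_e^2)^{a_e}}\,,
\qquad \chi=\Big(1+\sum_e\frac{k_e^2}{\Lambda^2}\Big)^{-\lambda},
\end{equation}
in which no two lines carry the same momentum up to sign. Here $s_e\in\{0,1\}$, $a_e\geq1$, and $\mathcal P$ is a polynomial in the spatial scalar products.

The auxiliary regulator $\chi$ is needed because in general no $d$ makes an integral converge in both the infrared and the ultraviolet. We work in a domain
\begin{equation}\label{domain}
\re d>d_0\,,\qquad \re\lambda>\lambda_0+\tfrac12L\re d\,,
\end{equation}
where $d_0$ and $\lambda_0$ depend on the graph, the powers and the numerator. By the dimensionally regularized value we mean the coefficient of $\lambda^0$ at generic $d$, after analytic continuation from this domain.

All poles will be treated with the distribution
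\begin{equation}\label{D}
\D(\Delta_1,\dots,\Delta_{V-1})=\int_0^1dt\prod_{k=1}^{V-1}\left[\frac{t}{\Delta_k-i0}+\frac{1-t}{\Delta_k+i0}\right].
\end{equation}
The limits $i0$ are taken after all integrations, and have no effect on a nonreal $\Delta_k$. Let $C$ be a set of lines, possibly empty, whose removal leaves a connected graph $G\setminus C$. Its contribution $F_C$ is obtained as follows.
\begin{enumerate}
\item Put each cut line on shell, $q_e=i\ve_e$, with $\ve_e=\sigma_eE_e$ and $\sigma_e=\pm1$.
\item Choose an ordering $o=(v_1,\dots,v_V)$ of the vertices. For an uncut line, set $\ve_e=E_e$ if it points forward in $o$ and $\ve_e=-E_e$ if it points backward. If its two ends coincide, average over both signs. The energy denominators are
\begin{equation}\label{Delta}
\Delta_k=\sum_{l>k}y_{v_l}\,,\qquad y_v=ip_v+\sum_{e\text{ into }v}\ve_e-\sum_{e\text{ out of }v}\ve_e\,.
\end{equation}
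\item Integrate over the $L-|C|$ spatial loop momenta of $G\setminus C$ to form the amplitude
\begin{equation}\label{N}
\mathcal N_{G\setminus C}=\int\chi\,\mathcal P\prod_{e\notin C}\frac1{2E_e}\;\sum_o\D(\Delta_1,\dots,\Delta_{V-1})\prod_e(i\ve_e)^{s_e}.
\end{equation}
At fixed external momenta, it depends neither on $T$ nor on the $\mu_e$.
\item Integrate over the cut momenta, and restore the powers by differentiating with respect to the mass of each line separately:
\begin{equation}\label{FC}
F_C=\prod_e\frac{(-\partial/\partial m_e^2)^{a_e-1}}{(a_e-1)!}\;\prod_{e\in C}\bigg[\sum_{\sigma_e}\int\frac{d^dk_e}{(2\pi)^d}\frac{\eta_e\,n_e(E_e-\sigma_e\mu_e)}{2E_e}\bigg]\mathcal N_{G\setminus C}\,.
\end{equation}
\end{enumerate}
At $T=0$ only fermions are cut, with the weights $-\theta(\sigma_e\mu_e-E_e)/(2E_e)$. We denote the sum of these cuts by $F^0$, and regard it as a function of one independent $\mu_e$ for each fermion line.

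\begin{theorem}\label{thm:main}
For sufficiently large $d_0$ and $\lambda_0$, the following statements hold in the domain \eqref{domain}.

(i) Each $F_C$ exists for all $T\geq0$ and extends to a meromorphic function of $(d,\lambda)\in\mathbb C^2$. For every $T>0$,
\begin{equation}\label{main}
F=\sum_{C:\;G\setminus C\ \mathrm{connected}}F_C\,.
\end{equation}
The identity therefore holds also for the dimensionally regularized values.

(ii) Fix the sign of $\re\sum_{v\in B}p_v$ for each nonempty proper subset $B$ of the external vertices. In the resulting region of complex $p_v$, the right side of eq.~\eqref{main} is the unique bounded analytic continuation of $F$. Each $F_C$ is continuous up to imaginary $p_v$, that is, up to real energies.

(iii) At fixed $p_v$, $F$ tends to $F^0$ as $T\to0$. More precisely, for any $J$, with $d_0$ and $\lambda_0$ now depending on $J$,
\begin{equation}\label{sommerfeld}
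F=\prod_{e\ \mathrm{fermionic}}\frac{\pi T\,\partial_{\mu_e}}{\sin(\pi T\,\partial_{\mu_e})}\;F^0+O(T^J)\,,
\end{equation}
where the operator is expanded in $T$ and truncated below order $T^J$.
\end{theorem}

The boundary values in part (ii) are the retarded, advanced and generalized retarded correlators. This removes the restriction to Euclidean external frequencies made in ref.~\cite{source}.

To identify $\mathcal N$, note that replacing $\D$ by $\prod_k(\Delta_k-i0)^{-1}$ turns eq.~\eqref{N} into the vacuum Feynman amplitude, written in time-ordered perturbation theory. Expanding eq.~\eqref{D} around this product, or around principal values, gives
\begin{align}
\D&=\sum_K\frac{(-2\pi i)^{|K|}}{|K|+1}\prod_{k\in K}\delta(\Delta_k)\prod_{k\notin K}\frac1{\Delta_k-i0}\label{Dlog}\\
&=\sum_{|K|\ \mathrm{even}}\frac{(i\pi)^{|K|}}{|K|+1}\prod_{k\in K}\delta(\Delta_k)\prod_{k\notin K}\mathrm P\frac1{\Delta_k}\,,\label{Dpv}
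\end{align}
where $K\subseteq\{1,\dots,V-1\}$ and a $\delta$-function of a nonreal argument is zero. The terms of eq.~\eqref{Dlog} with $|K|=j$ describe $j+1$ Feynman amplitudes joined by on-shell intermediate states. Their weights are those of $\log S=\sum_{j\geq0}(-1)^j(S-1)^{j+1}/(j+1)$. Thus $\mathcal N$ is related to $\log S$ as the Feynman amplitude is to $S-1$.

For comparison, the real part of the Feynman prescription is
\begin{equation}\label{DR}
\D_R=\frac12\prod_k\frac1{\Delta_k-i0}+\frac12\prod_k\frac1{\Delta_k+i0}\,,
\end{equation}
which is eq.~\eqref{Dpv} without the factor $1/(|K|+1)$. The two agree for graphs with two vertices, such as the sunset example of ref.~\cite{source}. For three vertices,
\begin{equation}\label{diff}
\D-\D_R=\frac{2\pi^2}{3}\,\delta(\Delta_1)\,\delta(\Delta_2)\,.
\end{equation}

\subsection{Example calculation: a four-loop ring}\label{sec:ring}

Take three vertices, with two lines running from $v_1$ to $v_2$, two from $v_2$ to $v_3$ and two from $v_3$ to $v_1$. Let all six lines be massless fermions with chemical potential $\mu>0$, unit powers and no numerator, and set $T=0$. This ring of three bubbles is the scalar graph obtained by contracting the gluons in a ladder of two quark loops with three rungs. We compare $F^0$ with the sum $F^0_R$ of the same connected cuts evaluated with $\D_R$.

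On the support of eq.~\eqref{diff}, all three bubbles carry the same total on-shell four-momentum $(x,\mathbf p)$. Unless it is future timelike, every bubble contains a line with $\ve_e<0$. Such a line cannot be cut and must point backward, which is impossible for all three bubbles at once. Hence all $\ve_e$ are positive. The three bubbles cannot all point forward either, so one of them is cut completely, and connectedness allows only one.

Let $x_i=E_i+E_i'$ be the energy of bubble $i$, and $\theta_i,\theta_i'$ the factors $\theta(\mu-E)$ of its lines. If bubble $i$ is the one cut completely, a single ordering contributes, with denominators $x_j-x_i$, $j\neq i$. The sum of the statistical weights is
\begin{equation}\label{weights}
\sum_{i=1}^3\theta_i\theta_i'\prod_{j\neq i}(1-\theta_j-\theta_j')\,.
\end{equation}
A nonzero term requires $x<2\mu$, so that every bubble has at least one line below $\mu$. Then $1-\theta_j-\theta_j'=-\theta_j\theta_j'$, and the sum equals $3\prod_i\theta_i\theta_i'$. We obtain
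\begin{equation}
F^0-F^0_R=2\pi^2\int dx\int\frac{d^dp}{(2\pi)^d}\,\Phi^3,\qquad
\Phi=\int\frac{d^dk}{(2\pi)^d}\frac{\theta\,\theta'\,\delta(x-E-E')}{4EE'}\,.
\end{equation}
The region is bounded and $\Phi\lesssim(x^2-p^2)^{(d-3)/2}$, so the integral converges for $\re d>7/3$. This has allowed us to set $\lambda=0$, and we may also set $d=3$. There $16\pi^2\Phi=\min(1,(2\mu-x)/p)$ for $p<x<2\mu$. Splitting the integral at $x=\mu$ gives
\begin{equation}\label{defect}
F^0-F^0_R=\frac{\mu^4}{(4\pi)^6}\left[\frac16+\int_0^1du\,u^3\ln\frac{2-u}{u}\right]=\Big(4\ln2-\frac52\Big)\frac{\mu^4}{(4\pi)^6}\,.
\end{equation}

Connected Feynman amplitudes thus miss a finite real term. As a check, the rules of ref.~\cite{ADK} must recover it from their disconnected cuts. In units of $\int\Phi^3$, the three ways of cutting exactly two bubbles completely give the real part $-3(2\pi i)(i\pi)=6\pi^2$. Cutting all three gives $(2\pi i)^2=-4\pi^2$. The sum is $2\pi^2$, as required.

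\section{Proof of the rules}\label{sec:proof}

\subsection{Organization of the proof}

We call a function of $\ve\in\mathbb R^M$ \emph{$r$-regular} if it is $C^r$ and its derivatives up to order $r$ are bounded by a constant times $(1+|\ve|)^{-r}\prod_e\min(1,|\ve_e|)^r$. The word ``regular'' will mean that $r$ can be made as large as needed by increasing $d_0$ and $\lambda_0$. By the Leibniz rule, regularity is preserved under multiplication by $\theta(\pm\ve_e)$ and, for $T>0$, by
\begin{equation}
f_e=\eta_e\,n_e(\ve_e-\mu_e)\,,
\end{equation}
whose only real singularity is the bosonic pole at $\ve_e=0$. The proof consists of three lemmas and a final step.
\begin{enumerate}
\item \emph{Independence of the energies.} There is a regular function $\varphi$, independent of $T$, $\mu_e$ and $p_v$, such that
\begin{equation}\label{step1}
F=\int_{\mathbb R^M}d\ve\,\varphi(\ve)\,I(\ve)\,,\qquad I(\ve)=T^L\sum_{\{\omega\}}\prod_e\frac1{\ve_e+iq_e}\,.
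\end{equation}
\item \emph{Frequency sums.} When integrated against a regular function,
\begin{equation}\label{step2}
I=\sum_oW_o\,\D_o\,,\qquad W_o=\prod_e\big[\theta_o(e)+f_e\big]\,.
\end{equation}
Here $\D_o$ is $\D$ evaluated on the denominators \eqref{Delta}. The number $\theta_o(e)$ is $1$ for a forward line, $0$ for a backward line and $\frac12$ for a line whose ends coincide.
\item \emph{Disconnected cuts.} Divide the vertices into two nonempty sets, with orderings $o'$ and $o''$. Let $\mathrm{Sh}(o',o'')$ be the set of their shuffles, that is, of the orderings that induce both. Then
\begin{equation}\label{step3}
\sum_{o\in\mathrm{Sh}(o',o'')}\D_o=0\,.
\end{equation}
\item \emph{Connection to the cutting rules.} Separating the vacuum part of each $f_e$ gives Theorem~\ref{thm:main}.
\end{enumerate}

One estimate is used throughout. Write $\Delta_k=X_k+iz_k$, where $z_k=\sum_{l>k}p_{v_l}$. Since $G$ is connected, the $X_k$ are linearly independent functions of $\ve$ and can be used as coordinates. For $\re z\neq0$, the Fourier transform of $1/(X+iz)$ is bounded by $2\pi$ and has pointwise limits as $\re z\to0^\pm$. A function with integrable derivatives up to order $V$ on $\mathbb R^{V-1}$ has an integrable Fourier transform. Therefore
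\begin{equation}\label{bound}
\bigg|\int dX\,\psi(X)\prod_k\frac1{X_k+iz_k}\bigg|\leq c_V\sum_{|\gamma|\leq V}\|\partial^\gamma\psi\|_{L^1}
\end{equation}
uniformly in the $z_k$. By dominated convergence, the limits $\re z_k\to0^\pm$ exist and depend only on the signs.

\subsection{Independence of the energies}\label{sec:indep}

Let the external spatial momenta span a space of dimension $d_E$. Let $\zeta$ collect the scalar products of the loop momenta with each other and with a basis of that space. The spatial measure has the Baikov form \cite{Baikov}
\begin{equation}\label{baikov}
\int\prod_i\frac{d^d\ell_i}{(2\pi)^d}=c(d)\int_{\Gamma>0}d\zeta\,(\det\Gamma)^\alpha,\qquad\alpha=\frac{d-d_E-L-1}2\,.
\end{equation}
Here $c(d)$ is entire, and $\Gamma$ is the Gram matrix of the transverse parts of the $\ell_i$, whose entries are polynomials in $\zeta$. The determinant vanishes on the boundary of the region $\Gamma>0$, and each derivative lowers its exponent by at most one. The weight, extended by zero, is therefore $C^R$ whenever $\re\alpha>R$.

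The squares $\kappa_e=k_e^2$ are affine functions of $\zeta$, and appendix~\ref{app:lines} shows that their linear parts are independent. We complete them to affine coordinates and integrate $c(d)\chi\mathcal P(\det\Gamma)^\alpha$ over the other coordinates. This defines a density $\rho(\kappa)$ on $\mathbb R^M$. On the integration region, $|\zeta|$ is bounded by a constant times $1+\sum_e\kappa_e$. For large $d_0$ and $\lambda_0$, $\rho$ is thus $C^R$, with derivatives of order $O(|\kappa|^{-R})$. It vanishes if any $\kappa_e$ is negative, so by Taylor's theorem its derivatives of order $j$ are also $O(\min_e\kappa_e^{R-j})$.

Raised propagators are $\kappa_e$-derivatives of simple ones. We move these derivatives onto $\rho$, without boundary terms, and insert
\begin{equation}
\frac{q^s}{q^2+E^2}=\sum_{\sigma=\pm1}\frac{\sigma\,(i\sigma E)^s}{2E}\,\frac1{\sigma E+iq}\,,\qquad s=0,1\,.
\end{equation}
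With $\ve_e=\sigma_eE_e$ and $d\kappa_e=2E_e\,dE_e$, this gives eq.~\eqref{step1} with
\begin{equation}\label{phi}
\varphi(\ve)=\prod_e\bigg[\operatorname{sgn}(\ve_e)\,(i\ve_e)^{s_e}\frac{\partial_{\kappa_e}^{a_e-1}}{(a_e-1)!}\bigg]\rho(\kappa)\bigg|_{\kappa_e=\ve_e^2-m_e^2}.
\end{equation}
Since $\kappa_e\leq\ve_e^2$ and $R$ is arbitrarily large, $\varphi$ is regular. The masses enter only through the argument of $\rho$, so $\partial_{\kappa_e}$ is the operator $-\partial/\partial m_e^2$ of eq.~\eqref{FC}. Nothing special happens when masses coincide or vanish. The argument also applies if $\chi$ is any smooth function of $\zeta$ with compact support.

\subsection{Frequency sums}\label{sec:sums}

We use the classical grouping of imaginary-time orderings into cyclic classes (see, e.g., refs.~\cite{BaymSessler,BD}). For $|\tau|<\beta$,
\begin{equation}
T\sum_{\omega_e}\frac{e^{i\omega_e\tau}}{\ve_e+iq_e}=e^{-(\ve_e-\mu_e)\tau}\,[\theta(\tau)+f_e]\,,
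\end{equation}
where the sum is symmetric and $\theta(0)=\frac12$. Place one vertex $v_*$ at $\tau=0$ and integrate the others over $(0,\beta)$. The chemical potentials are conserved, so the exponentials combine with the external phases into $\exp(-\sum_vy_v\tau_v)$. In terms of the time intervals $u_k$ between successive vertices, and with $\Delta_0=0$,
\begin{equation}\label{simplex}
I=\sum_{o:\,v_1=v_*}W_o\int_0^\infty\prod_{k=0}^{V-1}du_k\;\delta\Big(\beta-\sum_ku_k\Big)\,e^{-\sum_ku_k\Delta_k}.
\end{equation}
For distinct $\Delta_k$, a Laplace transform in $\beta$ and partial fractions show that the integral equals
\begin{equation}\label{divdiff}
\sum_{k=0}^{V-1}e^{-\beta\Delta_k}\prod_{l\neq k}\frac1{\Delta_l-\Delta_k}\,.
\end{equation}

Let $o_k=(v_{k+1},\dots,v_V,v_1,\dots,v_k)$ be a cyclic rotation of $o$. Because $\sum_vy_v=0$, its denominators are exactly the differences $\Delta_l-\Delta_k$ with $l\neq k$. Moreover,
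\begin{equation}\label{kms}
W_o\,e^{-\beta\Delta_k}=W_{o_k}\,.
\end{equation}
To see this, note that the rotation reverses precisely the lines joining $\{v_1,\dots,v_k\}$ to the other vertices. For each of them, we apply $(1+f_e)e^{-\beta(\ve_e-\mu_e)}=\eta_ef_e$ or its inverse. By frequency conservation, the product of the resulting signs $\eta_e$ cancels the phase of the external frequencies in $e^{-\beta\Delta_k}$.

To separate the terms of eq.~\eqref{divdiff}, replace $\Delta_k$ in eq.~\eqref{simplex} by $\Delta_k+i\nu b_k$, with distinct real $b_k$, and let $\nu\to0^+$. By convexity and eq.~\eqref{kms}, the integrand is bounded by $\max_k|W_{o_k}|$. The integral against $\varphi$ therefore converges to $\int\varphi I$. Each term also converges separately, by eq.~\eqref{bound}, because $\varphi W_{o_k}$ is regular. Hence
\begin{equation}
I=\sum_{o:\,v_1=v_*}\;\sum_{k=0}^{V-1}W_{o_k}\prod_{l\neq k}\frac1{\Delta_l-\Delta_k+i0\operatorname{sgn}(b_l-b_k)}\,.
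\end{equation}
The left side does not depend on the $b_k$, so we may average over independent $b_k$ uniform in $[0,1]$. Given $b_k=t$, each denominator of the $k$th term independently receives $-i0$ with probability $t$. The average of that term is thus $W_{o_k}\D_{o_k}$. Every ordering occurs exactly once as an $o_k$, which proves eq.~\eqref{step2}.

\subsection{Disconnected cuts}

This step adapts the argument of Chen and Ree \cite{Ree} for the logarithm of a time-ordered exponential. Treat the $y_v$ as independent variables with fixed imaginary parts. For a word $w=(v_1,\dots,v_n)$ of distinct vertices, put $Y_l=y_{v_1}+\dots+y_{v_l}$ and
\begin{equation}\label{S}
S(w)=-2\pi i\,\delta(Y_n)\prod_{l=1}^{n-1}\frac1{Y_l+i0}\,,\qquad S(\emptyset)=1\,.
\end{equation}
We call a function $A$ of words \emph{multiplicative} if $A(\emptyset)=1$ and, for disjoint words,
\begin{equation}\label{mult}
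\sum_{w\in\mathrm{Sh}(w',w'')}A(w)=A(w')\,A(w'')\,.
\end{equation}
Appendix~\ref{app:S} shows that $S$ is multiplicative. For real $y_v$, this is the familiar factorization of the Dyson series.

Define $(A*B)(w)=\sum_{k=0}^nA(v_1,\dots,v_k)\,B(v_{k+1},\dots,v_n)$. Splitting a shuffle in two is the same as splitting both words and shuffling their first and second parts separately. The product $*$ therefore preserves multiplicativity, and $S^{*j}$ is multiplicative for every integer $j\geq0$.

On a nonempty word, $S^{*j}=\sum_i\binom ji(S-1)^{*i}$ is a polynomial in $j$ without constant term. Its linear coefficient is $\log S=\sum_{i\geq1}(-1)^{i-1}(S-1)^{*i}/i$. For $A=S^{*j}$ and nonempty $w'$ and $w''$, the right side of eq.~\eqref{mult} is divisible by $j^2$. The sum of $\log S$ over shuffles consequently vanishes.

Finally, $(S-1)^{*i}(w)$ is a sum over the ways of breaking $w$ at $i-1$ places. A break at $l$ replaces $1/(Y_l+i0)$ in eq.~\eqref{S} by $-2\pi i\,\delta(Y_l)$. Writing the reciprocal of the number of pieces as an integral over $t$, we find
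\begin{align}
(\log S)(w)&=-2\pi i\,\delta(Y_n)\int_0^1dt\prod_{l=1}^{n-1}\Big[\frac1{Y_l+i0}+2\pi i\,t\,\delta(Y_l)\Big]\nonumber\\
&=-2\pi i\,\delta(Y_n)\,\D(Y_1,\dots,Y_{n-1})\,.
\end{align}
For $n=V$ and $Y_V=0$, we have $\Delta_l=-Y_l$, and $t\to1-t$ gives $\D(-Y)=(-1)^{V-1}\D(Y)$. This proves eq.~\eqref{step3} on the hyperplane $\sum_vy_v=0$. The affine map $\ve\mapsto\re y$ is onto this hyperplane, so the identity holds as a distribution in $\ve$.

\subsection{Connection to the cutting rules}

Write $f_e=-\theta(-\ve_e)+h_e$. At $\ve_e=\sigma_eE_e$, one has $h_e=\sigma_e\eta_e\,n_e(E_e-\sigma_e\mu_e)$. Expanding $W_o$ in the $h_e$ gives
\begin{equation}\label{expanded}
F=\sum_C\int d\ve\,\varphi\prod_{e\in C}h_e\;\sum_o\D_o\prod_{e\notin C}\big[\theta_o(e)-\theta(-\ve_e)\big]\,,
\end{equation}
where $C$ runs over all sets of lines. If $G\setminus C$ is disconnected, divide the vertices into two sets with no uncut line between them. The last product depends only on the orderings induced on these sets, so the term vanishes by eq.~\eqref{step3}.

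In the remaining terms, the bracket equals $\operatorname{sgn}\ve_e$ if $\ve_e$ has the sign prescribed by rule 2, and zero otherwise. For a line whose ends coincide, it equals $\frac12\operatorname{sgn}\ve_e$. These signs and those of the $h_e$ cancel the ones in eq.~\eqref{phi}. Returning to spatial momenta turns the term into $F_C$, which proves eq.~\eqref{main}.

A connected $G\setminus C$ contains a spanning tree. The energies of its lines can be exchanged for the $X_k$, so the $X_k$ and the cut energies $\ve_C$ belong to one linear coordinate system. Integrating over all coordinates except $\ve_C$, we obtain
\begin{equation}\label{Psi}
F_C=\int d\ve_C\;\Psi_C(\ve_C)\prod_{e\in C}h_e(\ve_e)\,.
\end{equation}
The function $\Psi_C$ does not depend on $T$ or the $\mu_e$. It is regular, as one sees by applying eq.~\eqref{bound} to the $\ve_C$-derivatives of the integrand. In particular, $F_C$ exists also when the $h_e$ are step functions. Together with the continuation in $d$ and $\lambda$ of appendix~\ref{app:cont}, this proves part (i).

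In a region of part (ii), each $z_k$ either vanishes identically or has a real part of fixed sign. By eq.~\eqref{bound}, every $F_C$ is analytic and bounded there, and continuous up to the boundary. Uniqueness follows as in ref.~\cite{BM}. Choose a Matsubara point $p^0$ in the region and a basis of bosonic Matsubara vectors $p^j$ in it. A bounded analytic function that vanishes at $p^0+\sum_j\xi_jp^j$ for all integers $\xi_j\geq0$ vanishes identically, by Carlson's theorem applied to one $\xi_j$ at a time.

For part (iii), a cut containing a boson is $O(T^{r+1})$, because $\Psi_C=O(|\ve_e|^r)$. For a fermion, we use the familiar representation
\begin{equation}
h_e(\ve)=\int_{-\infty}^\infty\frac{du}{4\cosh^2(u/2)}\big[\theta(-\ve)-\theta(\mu_e+Tu-\ve)\big]\,.
\end{equation}
The purely fermionic cuts thus add up exactly to the average of $F^0(\{\mu_e+Tu_e\})$ over independent $u_e$ with this density. By eq.~\eqref{Psi},
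\begin{equation}
F^0=\sum_C\prod_{e\in C}\Big[-\int_0^{\mu_e}d\ve_e\Big]\Psi_C\,,
\end{equation}
which has bounded derivatives up to order $r$. Taylor's theorem and the generating function $\langle e^{su}\rangle=\pi s/\sin\pi s$ now give eq.~\eqref{sommerfeld}. This completes the proof of Theorem~\ref{thm:main}.

\section{Other regularizations of the poles}\label{sec:reg}

We now ask whether a simpler prescription could replace $\D$ in vacuum graphs. The first candidate is $\D_R$ with connected cuts only, which is the rule of ref.~\cite{source} with the real parts of the Feynman amplitudes. The second is the naive real-time formalism, in which one uses time-ordered thermal propagators and takes the real part. These propagators are built from $e^{-i\ve t}[\theta(t)+f]$, so this formalism amounts to replacing $\D$ by $\D_R$ in eq.~\eqref{step2}.

We call the masses \emph{stable} if, whenever exactly three lines join a set of vertices to its complement, none of their masses exceeds the sum of the other two. Flavor conservation guarantees this in QED and QCD.

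\begin{theorem}\label{thm:sharp}
For vacuum integrals of the form \eqref{F}, the following statements hold in the domain \eqref{domain}.

(i) For stable masses, terms with $j\geq1$ $\delta$-functions in eqs.~\eqref{Dlog} and \eqref{Dpv} contribute only if $L\geq j+2$. Through three loops, the first candidate is thus exact for all $T\geq0$ and the second for all $T>0$.

(ii) At four loops, the naive real-time formalism fails for every $T>0$.

(iii) If the weights $1/(|K|+1)$ in eq.~\eqref{Dlog} are replaced by any other sequence $c_{|K|}$ with $c_0=1$, eq.~\eqref{main} fails for some graph. No other power series in $S-1$ can therefore replace the logarithm.

(iv) In each term of the connected cuts of the ring of section~\ref{sec:ring}, replace $\D$ by a combination of the products $(\Delta_1\pm i0)^{-1}(\Delta_2\pm i0)^{-1}$. The coefficients are constants that sum to one and may differ from term to term. If each amplitude is a combination of boundary values of the continued Euclidean amplitude, the result differs from $F^0$ for some smooth cutoff $\chi$.
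\end{theorem}

Part (iv) covers Feynman, retarded and advanced continuations and all their fixed averages. The obstruction found in ref.~\cite{BR} is therefore not an artifact of the regulator used there.

\subsection{Validity through three loops}

A term with $j$ $\delta$-functions divides the ordering into $j+1$ blocks. It depends only on the restriction of $\varphi$ to the subspace where $\sum_{v\in B}y_v=0$ for every block $B$. At least three lines leave any nonempty proper set of vertices, since $G$ is 1PI and no two lines carry the same momentum.

Suppose that exactly three lines leave some block. The constraint then reads $E_1=E_2+E_3$ for a suitable labeling. Momentum conservation, stability and the triangle inequality for the vectors $(m_e,\bk_e)$ give $E_1\leq E_2+E_3$ on the support of $\varphi$. By continuity, $\varphi$ vanishes where equality holds, and the term is zero.

In a nonzero term, a block with $c$ connected components is therefore left by at least $\max(4,3c)\geq2c+2$ lines. If the blocks have $c_{\rm tot}$ components altogether, at least $c_{\rm tot}+j+1$ lines run between blocks. Contracting each component to a point leaves a graph with at least $j+2$ loops, so $L\geq j+2$. Since $\D-\D_R$ contains at least two $\delta$-functions, part (i) follows.

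\subsection{Failure at higher orders}

For parts (ii) and (iii), take a bosonic ring of bubbles with unit powers and no numerator, at $T>0$ and real $d$ and $\lambda$. Suppose that $\D$ is replaced by $\prod_k\delta(\Delta_k)$. Every cut, connected or not, is then nonnegative. The cut of the two lines of one bubble is strictly positive, because two-particle phase space is not empty.

For three bubbles, eq.~\eqref{diff} now shows that the naive real-time formalism misses a positive quantity. This proves (ii). For (iii), let $j$ be the first index with $c_j\neq1/(j+1)$, and take $j+1$ bubbles. The error is $(-2\pi i)^j[c_j-1/(j+1)]$ times a positive quantity.

For part (iv), suppose that a prescription of the stated kind is correct for all smooth cutoffs. We may average it over rotations of the ring and exchanges of the two lines in each bubble. In every term, it differs from $\D$ by
\begin{equation}\label{generaldiff}
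u\,\delta(\Delta_1)\delta(\Delta_2)+u'\,\delta(\Delta_1)\,\mathrm P\frac1{\Delta_2}+u''\,\delta(\Delta_2)\,\mathrm P\frac1{\Delta_1}\,.
\end{equation}
Cutting only the two lines of one bubble leaves the square of the one-loop vacuum bubble, which is an analytic function of a single energy. Its boundary values have equal signs of $i0$ in both denominators. Their coefficient of $\delta(\Delta_1)\delta(\Delta_2)$ is $-\pi^2$, whereas that of $\D$ is $-\pi^2/3$. For this cut, $u$ thus has the value $u_2=-2\pi^2/3$.

Now localize the cutoff near a generic configuration with $x_1=x_2=x_3=3\mu/2$ and $p=\mu$. In each bubble, the larger energy can be chosen freely between $3\mu/4$ and $5\mu/4$. We can thus have one, two or three bubbles with both lines below $\mu$, the others having one line below $\mu$.

Near such a point, both denominators can vanish only if all $\ve_e$ have the same sign, and the negative sign does not contribute. Terms with mixed signs contain a single $\delta$-function times a smooth function. Under a rescaling of the differences $x_i-x_j$, they are less singular than the terms with all $\ve_e>0$. Among the latter, the last two structures in eq.~\eqref{generaldiff} are odd under reversal of these differences, while the first is even. The total coefficient of the double $\delta$-function must therefore vanish by itself.

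The relevant cuts are those counted in eq.~\eqref{weights}. Let $u_4$ be the coefficient of the four-line cuts. The three-line cuts are of two kinds, with the extra line in the next or in the previous bubble, and we let $u_3$ be the sum of their two coefficients. The three configurations give
\begin{equation}
u_2-u_3+u_4=0\,,\qquad2u_2-3u_3+4u_4=0\,,\qquad3u_2-6u_3+12u_4=0\,.
\end{equation}
The determinant of this system is $-3$, so $u_2=0$. This contradiction completes the proof of Theorem~\ref{thm:sharp}.

\section{Discussion and outlook}\label{sec:disc}

Theorem~\ref{thm:main} retains the two features that make the rules of ref.~\cite{source} useful. At most $L$ lines are cut, and the medium enters only through the phase space weights. By eq.~\eqref{Dlog}, the new amplitudes are combinations of ordinary Feynman integrals and their unitarity cuts. For vacuum graphs in QCD, Theorem~\ref{thm:sharp} shows that through five loops they differ from the real parts of Feynman amplitudes only by terms with two $\delta$-functions. The results of ref.~\cite{ADK} are not affected by our counterexample, since the disconnected cuts are kept there.

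The same amplitudes serve at all temperatures. For example, eq.~\eqref{sommerfeld} gives the first thermal correction to any graph as
\begin{equation}
\frac{\pi^2T^2}{6}\sum_{e\ \mathrm{fermionic}}\frac{\partial^2F^0}{\partial\mu_e^2}\,.
\end{equation}
This term and all higher ones are zero-temperature cuts in which step functions have been replaced by their derivatives. Such integrals already occur as boundary terms in the reduction of ref.~\cite{ADK}. Thermal corrections to the hard four-loop pressure are therefore a natural application.

Three limitations should be kept in mind.
\begin{itemize}
\item The identity \eqref{main} and the coefficients in eq.~\eqref{sommerfeld} continue to $d=3-2\epsilon$, but the remainder estimate is proved only for large $\re d$. Terms nonanalytic in $T$, such as those generated by soft gluons, require a separate treatment.
\item We have not studied the ultraviolet poles of the individual cuts, including possible poles at $\lambda=0$. Equation~\eqref{main} holds for every Laurent coefficient, provided that all cuts are regulated in the same way.
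\item The rules apply after lines of equal momentum have been merged. This turns the forward singularities of ref.~\cite{DMB} into mass derivatives, integral by integral. It does not express the pressure through the on-shell $S$-matrix of the full theory alone, and finding such an expression with separately finite terms is a natural next step.
\end{itemize}

\appendix

\section{On the independence of the line momenta}\label{app:lines}

We first describe the reduction to eq.~\eqref{F}. Expand the numerator in monomials of the $q_e$. If two lines carry the same momentum up to sign, move all factors of one onto the other, leaving a factor of unity. By division and partial fractions in $q_e^2+k_e^2$, the factor on any line is a sum of terms $q_e^s/(q_e^2+k_e^2+m^2)^a$ and of a polynomial in $q_e$. The coefficients are polynomials in $k_e^2$.

If a line with distinct ends carries a polynomial, eliminate its frequency by conservation at one end and contract the line. If its ends coincide, the integrand is polynomial in one loop momentum, and the integral vanishes in dimensional regularization. A contraction preserves the 1PI property and removes a line, so the procedure terminates. The regulator $\chi$ is inserted afterwards.

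Next, suppose that $\sum_ec_ek_e^2$ does not depend on the loop momenta. We must show that all $c_e$ vanish. Let $\hat G$ be $G$ with an extra vertex joined to each external vertex, and $\hat G=G$ for a vacuum graph. Represent an oriented cycle by its incidence numbers $\gamma_e\in\{0,\pm1\}$. Shifting the momentum around a cycle $\gamma$ of $G$ gives $\sum_ec_e\gamma_e\bk_e=0$. The loop momenta and the independent external momenta can be taken linearly independent, and together they parametrize all flows on $\hat G$. Hence
\begin{equation}
\sum_ec_e\gamma_e\gamma_e'=0\qquad\text{for all cycles $\gamma$ of $G$ and $\gamma'$ of $\hat G$.}
\end{equation}
It suffices to find, for each $e$, such a pair that shares only the line $e$. If the ends of $e$ coincide, take both cycles to be $e$ itself.

Otherwise, the ends of $e$ are joined by a path in $G\setminus e$, since $G$ is 1PI. No single line separates them in $\hat G\setminus e$, for such a line would lie on this path and carry the same momentum as $e$ up to sign. By the max-flow min-cut theorem with unit capacities, the path can be augmented to a flow of value two. The augmenting path can be chosen simple, so at most one unit of flow passes through the extra vertex. The flow thus contains two paths without a common line, at least one of which lies in $G$. Closing both with $e$ gives the required cycles.

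\section{On the factorization of the time-ordered kernel}\label{app:S}

Here we prove that the function \eqref{S} is multiplicative for any fixed imaginary parts of the $y_v$. When all $\re y_v>0$,
\begin{equation}
\prod_{l=1}^n\frac1{Y_l}=\int_{t_1<\dots<t_n<0}d^nt\;\exp\Big(\sum_ly_{v_l}t_l\Big)\,.
\end{equation}
A product of two such integration regions decomposes into shuffles, so the left side satisfies eq.~\eqref{mult} as a rational function. Substitute $y_v\to y_v+i\nu$, or else reverse the word and substitute $y_v\to-y_v+i\nu$. Letting $\nu\to0^+$, we find that
\begin{equation}
U(w)=\prod_{l=1}^n\frac1{Y_l+i0}\,,\qquad\bar U(w)=\prod_{l=0}^{n-1}\frac1{Y_l-Y_n+i0}
\end{equation}
are multiplicative, where $Y_0=0$. It remains to show that $S=U*\bar U$.

The denominators in each term of $U*\bar U$ are linearly independent, so we may replace every $i0$ by the same $i\nu$. Put $A_l=Y_l+i\nu$, $B_l=A_l-Y_n$ and $H(z)=\prod_{l=1}^{n-1}(A_l-z)^{-1}$. Since $1/(A_kB_k)=(1/B_k-1/A_k)/Y_n$, the terms with $0<k<n$ telescope:
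\begin{equation}
\sum_{k=0}^n\prod_{l=1}^k\frac1{A_l}\prod_{l=k}^{n-1}\frac1{B_l}=\frac{H(Y_n)}{-Y_n+i\nu}+\frac{H(Y_n)-H(0)}{Y_n}+\frac{H(0)}{Y_n+i\nu}\,.
\end{equation}
Integrate over the real parts of $Y_1,\dots,Y_{n-1}$ against a test function. Because $\re Y_n$ enters $H$ only as a translation, $H(Y_n)$ and $H(0)$ become smooth functions of $\re Y_n$ that converge with all derivatives as $\nu\to0^+$. If $Y_n$ is not real, the three terms cancel in the limit. If it is real, the principal values cancel and leave $-2\pi i\,\delta(Y_n)H(0)$. In both cases the result is eq.~\eqref{S}.

\section{Analytic continuation in the dimension}\label{app:cont}

We use the theorem on complex powers of Bernstein, Gelfand and Atiyah \cite{BG,Atiyah} in its form for several exponents. Let $\mathcal R\subset\mathbb R^N$ be defined by finitely many polynomial inequalities, let $g_j$ be nonzero real polynomials, and let $\psi$ be smooth on the compactification $(\mathbb{RP}^1)^N$. If $\int_{\mathcal R}\prod_j|g_j|^{\xi_j}$ converges for an open set of exponents, then $\int_{\mathcal R}\psi\prod_j|g_j|^{\xi_j}$ extends meromorphically to all complex $\xi_j$, with poles on a locally finite family of hyperplanes. As for one exponent, this follows from a resolution of singularities that makes the $g_j$, the boundary equations and the divisor at infinity locally monomial.

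Write $F_C$ in the coordinates of section~\ref{sec:indep}, with $E_e$ in place of $\kappa_e$. The region is defined by $E_e>0$ and $\Gamma>0$, and at $T=0$ also by the step functions. Both $\det\Gamma$ and the base of $\chi$ are polynomials. At $T>0$, the Fermi factors and the products $E_en_e(E_e)$ for bosons are smooth on $[0,\infty]$ and can be included in $\psi$. The remaining factors $1/E_e$ are integrable for large $\re d$, since Hadamard's inequality bounds $\det\Gamma$ by $E_e^2$ times a polynomial. A nonreal denominator is written as $\bar\Delta_k/|\Delta_k|^2$.

Expand $\D$ into its finitely many products, and replace each real denominator $(\Delta_k\pm i0)^{-1}$ by $(\Delta_k\pm i0)^{\xi_k}$. For $\re\xi_k>0$, this equals $|\Delta_k|^{\xi_k}[\theta(\Delta_k)+e^{\pm i\pi\xi_k}\theta(-\Delta_k)]$. The theorem then gives a meromorphic function of $(d,\lambda,\xi)$.

On the other hand, $(X\pm i0)^\xi$ is an entire family of tempered distributions of locally bounded order, and it acts here on regular functions, as in eq.~\eqref{Psi}. For large $d_0$ and $\lambda_0$, the integral is therefore holomorphic in the domain \eqref{domain} for all $|\xi_k|<2$. The plane $\xi_k=-1$ is thus not contained in the set of poles, and the restriction to it is meromorphic in $(d,\lambda)$. This is the required continuation of $F_C$.

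The same argument applies to the coefficients in eq.~\eqref{sommerfeld}. In the coordinates of eq.~\eqref{Psi}, a derivative with respect to $\mu_e$ only fixes $\ve_e=\mu_e$ or differentiates the regular factor, and both operations preserve the form of the integral.

\end{document}
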